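\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rsat}{\operatorname{rsat}}

\title{Regular saturated graphs from a circle and a Sudoku board}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gerbner, Patk\'os, Tuza and Vizer proved that regular $K_3$-saturated graphs exist for every large order, and that for every clique there are regular saturated graphs of density tending to zero. We prove each theorem in a few lines, using one explicit graph and no outside results. The first proof extends to every clique, which answers their existence question for cliques. The second gives the optimal degree $O(\sqrt n)$. In a supplementary section we combine the two constructions to show that $\rsat(n,K_{r+1})=\Theta_r(n^{3/2})$ for every $r\ge2$ and all large $n$.
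\end{abstract}

\section{Introduction}

Throughout, $r\ge2$ is an integer. A graph is \emph{$K_{r+1}$-saturated} if it contains no $K_{r+1}$, but adding any edge creates one. The second condition says that any two non-adjacent vertices have a $K_{r-1}$ in their common neighbourhood. We call such a $K_{r-1}$ a \emph{witness} for the pair. Let $\rsat(n,K_{r+1})$ be the least number of edges in a regular $K_{r+1}$-saturated graph on $n$ vertices, if there is one.

Gerbner, Patk\'os, Tuza and Vizer \cite{GPTV} proved two main theorems about these graphs (Theorems 1.2 and 1.4 in the arXiv version). The first is the headline result of their paper, and the second has its longest proof. We reprove both.

\begin{known}\label{A}
For every sufficiently large $n$ there is a regular $K_3$-saturated graph on $n$ vertices.
\end{known}

\begin{known}\label{B}
For every $r\ge2$ there is an infinite sequence of regular $K_{r+1}$-saturated graphs whose degrees $d$ and orders $n$ satisfy $d/n=O_r((\log\log n)^2/\log n)$. In particular, $d/n$ can be arbitrarily small.
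\end{known}

\paragraph{Previous work on existence.}
The proof of Theorem~\ref{A} in \cite{GPTV} uses five families of circulants for odd $n$, chosen by the residue of $n$ modulo $10$, and leaves their verification to the reader. The theorem also follows from the earlier work of Haviv and Levy \cite{HL} on symmetric complete sum-free sets, which even gives degree $O(\sqrt n)$. Timmons \cite{T} obtains it for $n\ge20$ from three families, chosen by the residue of $n$ modulo $3$, and quotes \cite{HL} for their verification. He also proves existence for $K_4$ and $K_5$ when $n>59$, using a computer search for $K_4$. For larger cliques he covers some residue classes of $n$.

\paragraph{Previous work on sparsity.}
The proof of Theorem~\ref{B} in \cite{GPTV} iterates an amalgamation of saturated graphs. It needs three lemmas, a system of oriented $2$-factors, and a divisibility argument. For triangles, Hanson and Seyffarth \cite{HS} had found regular examples of degree $O(\sqrt n)$ for infinitely many $n$. Alon, Erd\H os, Holzman and Krivelevich \cite{AEHK} constructed $K_{r+1}$-saturated graphs of maximum degree at most $2(r+1)\sqrt n$ for all large $n$, without requiring regularity.

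\paragraph{What is new.}
Sections \ref{sec:A} and \ref{sec:B} contain the simplified proofs, and each can be read on its own. The proof of Theorem~\ref{A} uses a single interval of distances and no residue classes. The proof of Theorem~\ref{B} is a direct construction, and gives the following stronger statement.

\begin{theorem}\label{board}
For every $m\ge2$ there is a regular $K_{r+1}$-saturated graph on $n=(rm)^2$ vertices with degree less than $2(r-1)\sqrt n$.
\end{theorem}

The order $\sqrt n$ is optimal. A $d$-regular $K_{r+1}$-saturated graph has diameter at most $2$, so
\begin{equation}\label{moore}
n\le 1+d+d(d-1)=d^2+1 .
\end{equation}

Sections \ref{sec:all} and \ref{sec:both} take the constructions further. They are not needed for Theorems \ref{A} and \ref{B}.

\begin{theorem}\label{circle}
For every $n\ge2(r+1)^2-2$ there is a regular $K_{r+1}$-saturated graph on $n$ vertices.
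\end{theorem}

\begin{theorem}\label{both}
For fixed $r$ and all sufficiently large $n$, we have $\rsat(n,K_{r+1})=\Theta_r(n^{3/2})$.
\end{theorem}

Theorem~\ref{circle} answers the existence question of \cite{GPTV} for cliques. Theorem~\ref{both} supplies, for cliques, the subquadratic bounds asked for in \cite{T}. To my knowledge, the existence for all large $n$ is new for $r\ge5$, and Theorems \ref{board} and \ref{both} are new for $r\ge3$.

\paragraph{Credit for ideas.}
The following two attributions are from memory. The triangle-free circulants of Section~\ref{sec:A} appear in Sidorenko's note \cite{S}, where their independence number is shown to equal their degree. That stronger property also implies saturation. I claim no novelty for these particular graphs, but the direct check below avoids the independence number altogether. The idea of arranging multipartite pieces along the lines of a geometry is present in \cite{AEHK}, which uses a projective plane. Section~\ref{sec:B} needs only a square grid.

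\section{Proof of Theorem \ref{A}}\label{sec:A}

View $\Z_n$ as $n$ equally spaced points on a circle of length $n$, with distance measured along the shorter arc. Let $n\ge16$ and $a=\lfloor (n+2)/6\rfloor$. Then $a\ge3$, so $6a-2\le n\le 8a-3$.
\begin{center}
\emph{Join two points if their distance lies in $[a,2a-1]$.}
\end{center}
The graph is regular by rotational symmetry.

For three points on the circle, either one distance is the sum of the other two, or the three distances add up to $n$. Since $a+a>2a-1$ and $3(2a-1)<n$, there is no triangle.

Rotate a non-adjacent pair to $0,z$ with $0<z\le n/2$. If $z<a$, then $z+a$ is a common neighbour. Otherwise $2a\le z\le4a-2$, and $\lfloor z/2\rfloor$ is a common neighbour. \qed

\section{Proof of Theorems \ref{board} and \ref{B}}\label{sec:B}

The vertices are the $n$ cells of an $rm\times rm$ board. As in Sudoku, group the rows into $m$ \emph{bands} of $r$ rows, and the columns into $m$ \emph{stacks} of $r$ columns.
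\begin{center}
\emph{Join two cells if they share a band or a stack, but share neither a row nor a column.}
\end{center}

\emph{Degree.} Each cell has $(r-1)(rm-1)$ neighbours in its band and as many in its stack, with $(r-1)^2$ counted twice. So the graph is regular, of degree $d<2(r-1)\sqrt n$.

\smallskip
\emph{No $K_{r+1}$.} Every clique lies in one band or one stack. Indeed, if two of its cells are in different bands, then they share a stack. Every other cell of the clique is in a different band from at least one of the two, so it lies in that stack too. The cells of a clique have distinct rows and distinct columns, so there are at most $r$ of them.

\smallskip
\emph{Witnesses.} Let $u,v$ be non-adjacent. If they share a row, take one cell from each of the other $r-1$ rows of their band, in distinct columns that avoid $u$ and $v$. There is room because $rm-2\ge r-1$. A shared column is symmetric.

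Otherwise $u$ and $v$ share neither a band nor a stack. The band of $u$ meets the stack of $v$ in an $r\times r$ box. Delete the row of $u$ and the column of $v$ from this box. The diagonal of the remaining $(r-1)\times(r-1)$ array is a witness.

\smallskip
This proves Theorem~\ref{board}. Since $d/n<2(r-1)/\sqrt n$, Theorem~\ref{B} follows. \qed

\begin{remark}
If the optimal degree is not wanted, Kneser graphs give another short proof of Theorem~\ref{B}. (For $r=2$ they are classical triangle-free graphs of diameter $2$.) Take the $k$-subsets of a set of size $N=(r+1)k-1$, adjacent when disjoint. There is no room for $r+1$ disjoint sets, while two intersecting sets leave room for $r-1$ further disjoint ones. Also $n\le2^{(r+1)k}$ and $d/n=\prod_{i=0}^{k-1}\bigl(1-\frac{k}{N-i}\bigr)\le\bigl(\frac r{r+1}\bigr)^k$. Hence $d/n\le n^{-\varepsilon}$ for some $\varepsilon=\varepsilon(r)>0$.
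\end{remark}

\section{The circle works for every clique}\label{sec:all}

For a positive integer $a$, let $C(n,a)$ be the graph on $\Z_n$ in which two points are adjacent if their distance lies in $[a,ra-1]$.

\begin{lemma}\label{interval}
If $2(r+1)a\le n+2<2(r+2)a$, then $C(n,a)$ is $K_{r+1}$-saturated and $2(r-1)a$-regular.
\end{lemma}

\begin{proof}
Put $g=n/2-(ra-1)$. The first inequality says that $g\ge a$. In particular $ra-1<n/2$, so the degree is $2(r-1)a$.

\emph{No $K_{r+1}$.} Given a clique of size $k\ge1$, mark its points black and their antipodes on the circle white. (The antipodes need not be vertices.) Points of the same colour are at least $a$ apart, and points of different colours are at least $g\ge a$ apart. These $2k$ points cut the circle into $2k$ arcs, at least two of which have ends of different colours. Hence
\[
n\ge(2k-2)a+2g>n+2(k-1-r)a,
\]
and so $k\le r$.

\emph{Witnesses.} Rotate a non-adjacent pair to $0,z$ with $0<z\le n/2$. Then either $z<a$ or $ra\le z\le(r+2)a-2$. Accordingly, there are integers $p,q$ with
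\begin{equation}\label{pq}
z=p-q\quad\text{or}\quad z=ra+p+q,\qquad 0\le p,q<a .
\end{equation}
For any such $p,q$, consider the $r-1$ points
\[
p+a,\quad p+2a,\quad\dots,\quad p+(r-1)a .
\]
Their distances from each other, from $0$, and from $z$ have the respective forms
\begin{equation}\label{lengths}
ia,\qquad p+ia,\qquad q+ia\qquad(1\le i\le r-1).
\end{equation}
All of these lie in $[a,ra-1]$, so the points form a witness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{circle}]
Take $a=\lfloor (n+2)/(2r+2)\rfloor$. Then $a\ge r+1$, so
\[
2(r+1)a\le n+2<2(r+1)(a+1)\le2(r+2)a,
\]
and Lemma~\ref{interval} applies.
\end{proof}

\section{Supplement: optimal degree for every large order}\label{sec:both}

We prove Theorem~\ref{both}. By \eqref{moore}, it suffices to construct a regular $K_{r+1}$-saturated graph of degree $O(\sqrt n)$ for every large $n$. Implied constants depend only on $r$.

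The degree in Lemma~\ref{interval} stays fixed while the order varies. We therefore use these circles as the bands of a board, and use one more circle as an extra stack that absorbs the leftover vertices.

\paragraph{Parameters.}
Fix the constants $h=2r$, $L=(2r+3)h$ and $c=(r+2)L$. Let $M$ be the least positive integer for which
\[
\Delta=rLM^2+(r+\tfrac32)LM-n\ge0 .
\]
Then $M=\Theta(\sqrt n)$ and $\Delta=O(M)$. With $\ell=\lfloor\sqrt{\Delta/(rL)}\rfloor=O(\sqrt M)$, put
\[
m=M+\ell,\qquad t=M-\ell,\qquad b=rt,\qquad a=hb+c,\qquad a'=\tfrac12L(m-1)-h .
\]
The number of leftover vertices will be
\[
N=n-mLb=(r+\tfrac32)LM-\Delta+rL\ell^2=(2r+3)a'+O(\sqrt M).
\]
Let $n$ be large. Then $b\ge2rc$, $a'>c$ and $0<N\le(c-1)m$. Lemma~\ref{interval} applies to $C(N,a')$. It also applies to $C(Lb+e,a)$ for every $0\le e<c$, because $Lb+e=(2r+3)a+O(1)$.

\paragraph{Construction.}
Cut the vertex set of $Z=C(N,a')$ into $m$ runs $Z_1,\dots,Z_m$ of consecutive points, with $e_i=|Z_i|<c$. The $i$th \emph{band} is a copy $B_i$ of $C(Lb+e_i,a)$ whose last $e_i$ points are identified with $Z_i$. The set $Z_i$ is independent in both $Z$ and $B_i$. There are $mLb+N=n$ vertices in all.

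Split the points $0,\dots,Lb-1$ of each band by their residues modulo $b$ into $b=rt$ \emph{classes} of size $L$. In each band, label the classes bijectively by the pairs
\[
(\text{\emph{stack}},\ \text{\emph{colour}})\in\{1,\dots,t\}\times\{1,\dots,r\}.
\]
Regard $Z$ as one more stack. Obtain $G$ from $Z\cup B_1\cup\dots\cup B_m$ in two steps.
\begin{enumerate}
\item Delete all edges inside each class.
\item Join two vertices outside $Z$ if they have the same stack, different bands and different colours.
\end{enumerate}

\paragraph{Degree.}
A vertex of $Z$ has degree $2(r-1)(a+a')$. Now take a vertex of $B_i$ outside $Z$. In either direction round the circle, the $j$th next vertex of its class is $jb$ or $jb+e_i$ steps away. This number lies in $[a,ra-1]$ exactly when $h<j\le rh$. So the vertex loses $2(r-1)h$ edges in Step~1. It gains $(r-1)L(m-1)$ edges in Step~2, so its degree is also $2(r-1)(a+a')=O(\sqrt n)$.

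\paragraph{No $K_{r+1}$.}
Adjacent vertices share a band or a stack. As in Section~\ref{sec:B}, every clique therefore lies in one band or one stack. The bands and $Z$ contain no $K_{r+1}$ by Lemma~\ref{interval}. Every other stack is properly $r$-coloured.

\paragraph{Witnesses.}
Let $u,v$ be non-adjacent in $G$. If both lie in $Z$, Lemma~\ref{interval} gives a witness. If they lie in the same class, take vertices of their stack with the other $r-1$ colours, from $r-1$ distinct other bands. Two cases remain.

\smallskip
\emph{Case 1: $u\in B_i$, and $v$ lies outside both $B_i$ and $Z$.}
The vertex $v$ is completely joined to $r-1$ classes of $B_i$, and none of them contains $u$. Each class meets every run of $b+c$ consecutive points of $B_i$. We can therefore walk clockwise from $u$ and visit these $r-1$ classes in turn, with each step of length in $[a,a+b+c)$. The total length is less than $(r-1)(a+b+c)\le ra$. So the visited vertices form a clique with $u$ in $B_i$. No two vertices of this clique share a class, so it survives in $G$, and the visited vertices form a witness.

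\smallskip
\emph{Case 2: $u,v\in B_i$ are already non-adjacent in $B_i$.}
Let $z$ be their distance. We choose $p,q$ in \eqref{pq} so that the witness of Lemma~\ref{interval} uses no deleted edge. The length of a deleted edge has residue $0$ or $e_i$ modulo $b$, and both are less than $c$.

Call an integer \emph{good} if its residue modulo $b$ lies in $[0,b-rc]$. Since $a\equiv c\pmod b$, if $p,q$ are good then all the lengths \eqref{lengths} have residues in $[c,b-c]$. It therefore suffices to solve \eqref{pq} with good $p,q$. As $b\ge2rc$, every integer with residue at most $b/2$ is good.
\begin{itemize}
\item If $z<a$ and $z$ is good, take $p=z$ and $q=0$.
\item If $z<a$ and $z$ is not good, then $z<hb$. Let $p$ be the next multiple of $b$ above $z$, and let $q=p-z$. Then $p\le hb<a$ and $q<rc\le b/2$.
\item If $z\ge ra$, then $z-ra\le(Lb+e_i)/2-ra<3hb/2$. Write $z-ra=jb+\rho$ with $0\le\rho<b$, so that $j<3h/2\le2h-2$. Take
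\[
p=\lfloor j/2\rfloor b+\lfloor\rho/2\rfloor,\qquad q=\lceil j/2\rceil b+\lceil\rho/2\rceil .
\]
Both are good and less than $hb<a$.
\end{itemize}
Thus $G$ is $K_{r+1}$-saturated, and Theorem~\ref{both} follows. \qed

\end{document}
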